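# Delocalization in coupled vibro-impact oscillators: the critical coupling beyond averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical, linearly coupled harmonic oscillators between rigid walls, one of which is excited by an impulse. The coupling at which energy ceases to be localized has so far been estimated by formal averaging. Here the full system is treated. Its impact map is shown to be exactly the implicit midpoint rule for an explicit Hamiltonian. This gives a necessary and sufficient condition for localized motion to exist, at every energy $E$. Near the grazing energy $E=1$, the transition is proved to be exponentially sharp and to occur at $k_{\rm cr}=c_1(E-1)+c_2(E-1)^{3/2}+O((E-1)^2)$, with closed-form constants $c_1\approx0.3025$ and $c_2\approx0.0411$. It is governed by an asymmetric saddle. For vanishing foundation we prove that $k_{\rm cr}/E$ is bounded away from zero and does not exceed $0.34$, which excludes the published values $3/8$ and $0.3757$.

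## 1. Introduction

Clearances and rigid stops are among the most common sources of strong nonlinearity in mechanical structures. One of their effects is localization: energy supplied to one of several identical components may stay there, although in a linear structure it would be passed on by beating. Periodic localized states are well documented, as nonlinear normal modes [1], as impact modes [2], and in experiments on coupled beams with stoppers [3]. The response to an impulse is harder to describe, since it is generally not close to a periodic state.

The usual tool for this problem is Manevitch's limiting phase trajectory (LPT) [4]. The system is averaged near a resonance, and the transition is identified with the passage of the impulsive orbit through a saddle of the slow flow. Gendelman and Sapsis [5] applied this idea, in action-angle variables, to two coupled particles between walls, and found the critical coupling $\frac38\,mV_0^2/d^2$. Perchikov and Gendelman [6] added a harmonic foundation and optimized the initial point of the LPT. They obtained $0.3757\,mV_0^2/d^2$ for vanishing foundation, and good agreement with simulations for normalized energies between about 6 and 16. They also reported discrepancies on both sides of that range. We know of no sharper result for this model.

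These estimates carry no error bounds. Rigorous results are available for near-integrable impact systems. Pnueli and Rom-Kedar proved the persistence of invariant tori under small coupling [7] and analyzed the neighborhood of a tangent torus [8]. Those works let the coupling tend to zero at fixed energy, and so do not reach the transition.

The present paper keeps the idea of an orbit meeting a saddle, but applies it to the exact impact map. Section 2 describes the model, and Sec. 3 derives the Hamiltonian of the map. Section 4 determines when localized motion exists. Section 5 obtains the sharp threshold near grazing. Section 6 gives two-sided bounds for vanishing foundation, Sec. 7 discusses intermediate energies, and Sec. 8 concludes.

## 2. Description of the model

We use the dimensionless variables of [6], without hats. The masses, the foundation stiffness and the half-gap equal one, and

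$$\ddot q_1+q_1+k(q_1-q_2)=0,\qquad \ddot q_2+q_2+k(q_2-q_1)=0 .\tag{1}$$

The velocity $p_j=\dot q_j$ is reversed when $|q_j|=1$. The conserved energy is

$$E=p_1^2+p_2^2+q_1^2+q_2^2+k(q_1-q_2)^2>1 .$$

The *impulsive motion* starts from $q_1=q_2=p_1=0$, $p_2=\sqrt E$. The ratio $k/E$ is the physical coupling in units of $mV_0^2/d^2$, where $m$ is the mass, $V_0$ the initial velocity and $d$ the half-gap. Vanishing foundation means $E\to\infty$.

Between impacts, $u=(q_1+q_2)/2$ and $w=(q_2-q_1)/2$ oscillate with frequencies $1$ and $\omega=\sqrt{1+2k}$.

We call a motion *localized* if the first mass never reaches a wall, while the second hits the two walls alternately and indefinitely, at intervals not exceeding $2\pi/(1+\omega)$. The last condition says that the vibro-impact frequency is at least the mean linear frequency. For the impulsive motion we define

$$k_{\rm cr}(E)=\inf\{k:\text{it is not localized}\},\qquad k_{\rm hit}(E)=\inf\{k:\text{the first mass reaches a wall}\}.$$

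Clearly $k_{\rm cr}\le k_{\rm hit}$. The second quantity corresponds to the numerical criterion of [6]. The results of Secs. 5 and 6 hold for both.

The saddle used in [5,6] represents the antiphase mode $q_1=-q_2$ with both masses impacting. In the full system this mode reaches the walls only if $E\ge2+4k$. That inequality fails at the thresholds predicted in [6], both at $E=9$, $k\approx2.69$ and at $k=0.3757E$. At these parameters the antiphase mode and all nearby motions are linear, so the relevant saddle must be sought elsewhere.

## 3. Derivation of an exact slow-flow Hamiltonian

At an impact of the second mass, put $(x,y)=q_2\cdot(q_1,p_1)$ and $v=|p_2|$. Then

$$v^2+x^2+y^2+k(1-x)^2=E-1 .\tag{2}$$

Consider a flight from $q_2=-1$ at $t=-\tau$ to $q_2=1$ at $t=\tau$, with $\tau\le\pi/(1+\omega)$. Flights in the other direction follow by a change of sign. Write

$$u=a\sin t+\alpha\cos t,\qquad w=b\sin\omega t+\beta\cos\omega t .$$

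Let $(x,y)$ and $(x',y')$ be the data at the two impacts, and let $(\bar x,\bar y)$ be their mean. The conditions $q_2(\pm\tau)=\pm1$ give

$$a=\frac{1+\bar x}{2\sin\tau},\qquad b=\frac{1-\bar x}{2\sin\omega\tau},\qquad \alpha\cos\tau=-\beta\cos\omega\tau=\frac{x'-x}{4}.\tag{3}$$

Since $y'-y=p_1(\tau)+p_1(-\tau)$, one has

$$y'-y=2(a\cos\tau-\omega b\cos\omega\tau)=(1+\bar x)\cot\tau-(1-\bar x)\,\omega\cot\omega\tau .\tag{4}$$

The energy is

$$E=2(a^2+\omega^2b^2)+2(\alpha^2+\omega^2\beta^2).\tag{5}$$

For $\omega\tau<\pi/2$, the relation $\bar y=-\alpha\sin\tau+\omega\beta\sin\omega\tau$ becomes

$$x'-x=-\frac{4\bar y}{M(\tau)},\qquad M(\tau)=\tan\tau+\omega\tan\omega\tau .\tag{6}$$

Now define

$$F(x,y,\tau)=E\tau+\frac{(1+x)^2}{2}\cot\tau+\frac{(1-x)^2}{2}\,\omega\cot\omega\tau+\frac{2y^2}{M(\tau)} .\tag{7}$$

The right-hand sides of Eqs. (4) and (6) are $F_x$ and $-F_y$ at $(\bar x,\bar y,\tau)$. By Eqs. (3) and (6), the energy relation (5) is precisely $F_\tau=0$.

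Wherever $F_{\tau\tau}\neq0$, we eliminate $\tau$ from this equation and set $S(x,y)=F(x,y,\tau(x,y))$. The impact map is then

$$x'-x=-S_y(\bar x,\bar y),\qquad y'-y=S_x(\bar x,\bar y).\tag{8}$$

This is the implicit midpoint rule for the Hamiltonian $S$. Equivalently, $S$ is a generating function of Poincaré's type [9, Ch. VI], so the map preserves area. No approximation has been made.

The initial point is also determined exactly. Extended backward in time, the impulsive motion is a flight with $\alpha=\beta=0$ and $a=\omega b=\sqrt E/2$. Its half-duration $\tau_0$ and its midpoint $(x_0,0)$ satisfy

$$\sin\tau_0+\frac{\sin\omega\tau_0}{\omega}=\frac{2}{\sqrt E},\qquad x_0=\frac{\sqrt E}{2}\Big(\sin\tau_0-\frac{\sin\omega\tau_0}{\omega}\Big).\tag{9}$$

The first impact therefore occurs at $\big(x_0,\tfrac12S_x(x_0,0)\big)$.

## 4. Localized modes and the existence of localized motion

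Let $k>0$. The fixed points of the map have $y=0$ and $a\cos\tau=\omega b\cos\omega\tau$. For each $\tau\in(0,\pi/2\omega)$ this gives

$$a=\frac{\omega\cos\omega\tau}{\Lambda},\qquad b=\frac{\cos\tau}{\Lambda},\qquad \Lambda=\omega\sin\tau\cos\omega\tau+\cos\tau\sin\omega\tau .$$

The corresponding energy and critical value are

$$E_m(\tau)=\frac{2\omega^2(\cos^2\tau+\cos^2\omega\tau)}{\Lambda^2},\qquad S=E\tau+\frac{2\omega}{\omega\tan\tau+\tan\omega\tau}.\tag{10}$$

Since $a,b>0$, the coordinate $q_2$ is monotone during the flight and $|q_1|<1$. These solutions are thus localized impact modes, of the kind studied in [1,2].

The function $E_m$ tends to infinity as $\tau\to0$. At $\tau=\pi/2\omega$ it equals $2\omega^2$ and has logarithmic derivative $2\omega^2\tan\tau>0$. It therefore has an interior minimum, the fold energy

$$E_f(k)=\min_{0<\tau<\pi/2\omega}E_m(\tau)<2\omega^2 .\tag{11}$$

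The position $x_m(\tau)$ of each fixed point is negative, because $\tan\omega\tau>\omega\tan\tau$. Equation (2) then gives $E_f(k)>1+k$.

We next show that below the fold there is no localized motion of any kind. Let $E<E_f(k)$. Consider the set of pairs $(\bar x,\tau)$ with

$$|\bar x|\le1,\qquad 0<\tau\le\frac{\pi}{1+\omega},\qquad 2(a^2+\omega^2b^2)\le E .$$

This set is compact, and by Eq. (5) it contains every flight of a localized motion. The expression (4) is positive on it, as the following two cases show.

If $\omega\tau\ge\pi/2$, then $\cot\tau>0\ge\cot\omega\tau$. Moreover $\bar x>-1$, since $\bar x=-1$ requires $E\ge2\omega^2$. Hence (4) is positive.

If $\omega\tau<\pi/2$ and (4) is not positive, then $\bar x\le x_m(\tau)$. In that range $a<\omega b$, so

$$\frac{\partial}{\partial\bar x}(a^2+\omega^2b^2)=\frac{a}{\sin\tau}-\frac{\omega^2b}{\sin\omega\tau}<0 .$$

It follows that $E\ge E_m(\tau)\ge E_f(k)$, a contradiction.

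Thus $y$ grows by at least a fixed positive amount at each flight. Since $y^2<E$, this cannot continue indefinitely. We have proved the following.

**Theorem 1.** *For $k>0$, localized motions of energy $E$ exist if and only if $E\ge E_f(k)$. In particular,*

$$k_{\rm cr}(E)\le k_f(E):=\inf\{k:E_f(k)>E\}\le E-1 .$$

## 5. The limit of vanishing impact velocity – a sharp threshold

### 5.1 The scaled map

Let $\varepsilon=E-1$ be small and $0\le k\le0.9\,\varepsilon$. Put

$$h=\sqrt{\varepsilon-k},\qquad \mu=\frac{\pi k}{2h^2},\qquad\text{so that}\qquad k=\frac{2\mu\varepsilon}{\pi+2\mu},\quad h^2=\frac{\pi\varepsilon}{\pi+2\mu}.\tag{12}$$

Then $\mu$ ranges over a compact interval and $h$ is of order $\sqrt\varepsilon$. Below, $c$ and $C$ denote positive constants independent of $\varepsilon$ and $\mu$.

Set $(x,y)=hZ$, $Z=(X,Y)$ and $\tau=\pi/2-h\delta$. For $\delta$ in a compact subset of $(0,\infty)$,

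$$\cot\tau=h\delta+\tfrac13h^3\delta^3+O(h^5),\qquad \frac2M=h\delta+O(h^2),$$

$$\cot\tau-\omega\cot\omega\tau=k\Big(\frac\pi2-2h\delta+\frac\pi2h^2\delta^2\Big)+\text{const}\cdot k^2+O(h^5).$$

Up to an additive constant, $F/h^3$ is therefore analytic in all variables, including at $h=0$, and equals

$$\tfrac13\delta^3-(1-X^2-Y^2)\,\delta+\mu X+O(h).$$

On $Y=0$ its term of order $h$ is $-\mu h\big[\tfrac12(X^2+\delta^2)+4X\delta/\pi\big]$.

Let $s=\sqrt{1-X^2-Y^2}$. We work on the disc $s\ge1/100$. On a fixed complex neighborhood of this disc, the equation $F_\tau=0$ has an analytic solution $\delta=s+O(h)$. With constants dropped, $G=S/h^3$ satisfies

$$G=G_0+O(h),\qquad G_0=-\tfrac23s^3+\mu X,\qquad G(X,0)=G_0-\frac{4\mu}{\pi}hXs+O(h^2).\tag{13}$$

The map (8) becomes the midpoint rule for $G$ with step $h$.

These solutions are genuine flights. By Eq. (3), $p_2(\pm\tau)=h\delta+O(h^2)>0$. By Eq. (1), $q_1=O(h)$ and $q_2=\sin t+O(h)$ in $C^2$. Thus $q_2$ is convex near $-\tau$ and concave near $\tau$, and so it increases throughout. Also $\tau<\pi/2\omega$. An orbit that stays in the disc is therefore a localized motion.

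Equation (9) gives $\delta=1+O(h)$ for the first flight, and the first impact is at

$$Z_1=\big(X_0,\tfrac h2G_X(X_0,0)\big),\qquad X_0=\mu h/\pi+O(h^2).\tag{14}$$

Two classical results will be used.

*Interpolation* ([10,11]; [9, Ch. IX]). Let $G$ be analytic and bounded on a fixed complex neighborhood of a closed disc. On a smaller neighborhood, its midpoint map differs by $O(e^{-c/h})$ from the time-$h$ flow of an analytic Hamiltonian

$$H=G-\frac{h^2}{24}\big(G_{XX}G_Y^2-2G_{XY}G_XG_Y+G_{YY}G_X^2\big)+O(h^4).\tag{15}$$

The constants depend only on the bound and the neighborhoods. The function $H$ is a formal series truncated at an order proportional to $1/h$. We choose this order as a function of $\varepsilon$ alone, so that $H$ is analytic in $\mu$ at fixed $\varepsilon$.

*Small twist theorem* [12,13]. There are $\ell$ and $\eta_0>0$ with the following property. Consider a map

$$\theta'=\theta+\theta_0+\gamma\,(I+f(\theta,I)),\qquad I'=I+\gamma\,g(\theta,I),$$

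where $\theta\in\mathbb R/\mathbb Z$, $0\le I\le1$, $\theta_0$ is arbitrary and $0<|\gamma|\le1$. Suppose that every curve encircling the annulus meets its image, and that $\|f\|_{C^\ell}+\|g\|_{C^\ell}<\eta_0$. Then there is an invariant curve encircling the annulus.

Our maps preserve area on a disc. The intersection property is therefore automatic, and the interior of an invariant curve is invariant.

### 5.2 Identification of the saddle

The flow of $G_0$ is $\dot X=-2sY$, $\dot Y=2sX+\mu$, where the dot refers to the slow time. For $0<\mu<1$ it has two equilibria $(-r,0)$, given by $2r\sqrt{1-r^2}=\mu$. At these points $G_{0,YY}=2s$ and $G_{0,XX}=2(1-2r^2)/s$. The inner one is a center and the outer one a saddle. Both represent asymmetric modes of Sec. 4.

The orbit through the origin has $G_0=-2/3$. Along it,

$$Y^2=1-s^2-\frac{4(1-s^3)^2}{9\mu^2},\qquad (s^2)^{\displaystyle\cdot}=-2\mu Y .\tag{16}$$

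The function $\frac23(1-s^3)/\sqrt{1-s^2}$ has a unique maximum on $[0,1)$, where $2s^2+2s=1$. The location of the maximum, the corresponding radius and the maximum value are

$$s_c=\frac{\sqrt3-1}{2},\qquad r_c=\Big(\frac34\Big)^{1/4},\qquad \mu_c=2r_cs_c=\sqrt{2\sqrt3-3}.\tag{17}$$

For $\mu>\mu_c$, the orbit keeps $Y>0$ and runs to the edge of the disc. For $\mu=\mu_c$ it tends to the saddle, and the rest of the curve (16) with $Y>0$ is an outgoing separatrix. In both cases Eq. (16) gives $Y>1/5$ at $s=1/30$.

The saddle value of $G_0$ has $\mu$-derivative $-r$. It therefore exceeds $-2/3$ for $0<\mu<\mu_c$. On the circle about the origin through the saddle, $G_0$ is minimal only at the saddle. Inside that circle the only critical point is the center. The region inside the circle and below the saddle level is thus filled by the center and closed orbits around it. It is bounded by a homoclinic loop and contains the origin.

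For $\mu$ near $\mu_c$, let $Z_s$ be the saddle of $H$, and put

$$D(\mu)=H(Z_1)-H(Z_s).$$

This function is $O(h)$-close in $C^1$ to its limit, which has a simple zero at $\mu_c$ with slope $r_c$. It therefore has a unique nearby zero $\mu_*$. Let $k_*(E)$ be the corresponding coupling.

We also put $\Delta=\exp(-c_0/\sqrt\varepsilon)$, with a small constant $c_0>0$ to be chosen. By Eq. (12), for $\mu$ near $\mu_c$ the inequality $|k-k_*|\ge\Delta$ implies $|D|\ge3\Delta$.

### 5.3 Subcritical coupling – localization for all time

First fix $\mu_0\in[0,\mu_c)$. The closed orbits of $G_0$ that surround the origin have a nonconstant period. Indeed, for $\mu_0=0$ their angular frequency is $2s$, and for $\mu_0>0$ the period diverges at the loop.

Choose an annulus of such orbits on which the derivative of the period does not vanish. It persists for $H$ when $\mu$ is near $\mu_0$ and $h$ is small. Use the phase and the rescaled frequency as coordinates. The impact map then has the small-twist form, with $\gamma$ of order $h$ and exponentially small $f,g$. Hence an invariant curve encloses $Z_1$. By compactness, this covers all $\mu$ below any fixed neighborhood of $\mu_c$.

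Now let $\mu$ be near $\mu_c$, with $D\le-3\Delta$. Consider the closed orbits inside the loop of $H$ with depth $e=H(Z_s)-H\in[\Delta,2\Delta]$. They surround $Z_1$. By the analytic normal form at a saddle [14], their period is

$$T(e)=T_1(e)\ln(1/e)+T_2(e),$$

where $T_1,T_2$ are analytic and uniformly bounded near $0$, and $T_1(0)\ge c$.

Let $\theta$ be the flow time from a fixed transversal, divided by $T(e)$. Let $I\in[0,1]$ be the affine rescaling of $1/T(e)$. In these coordinates the time-$h$ flow is an exact twist, with $\gamma$ of order $h/\ln^2\Delta$.

The flow times involved are $O(\ln(1/\Delta))$. Gronwall's inequality therefore bounds the derivatives of $(\theta,e)\mapsto Z$, up to any fixed order, by $\Delta^{-C}$. The Jacobian of this map is $\pm T(e)$, and $dI/de$ is of order $1/\Delta$. Bounds of the same kind thus hold for $(\theta,I)\mapsto Z$ and for its inverse. Combining them with Cauchy estimates for the interpolation error gives

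$$\|f\|_{C^\ell}+\|g\|_{C^\ell}\le\Delta^{-C}e^{-c/h}.$$

This tends to zero if $c_0$ is small enough. Again an invariant curve encloses $Z_1$, and the impulsive motion is localized.

### 5.4 Supercritical coupling – transfer of the energy

Let $k\ge k_*+\Delta$. If $\mu$ is bounded away from $\mu_c$, Eq. (16) shows that the $H$-orbit of $Z_1$ reaches $s=1/30$ in bounded time.

If $\mu$ is near $\mu_c$, the orbit approaches the saddle with $Y>0$, on a level at least $3\Delta$ above it. It passes the saddle in time $O(\ln(1/\Delta))$ and follows the outgoing separatrix to $s=1/30$.

Over these times the iterates of the map stay within $\Delta^{-C}e^{-c/h}=o(1)$ of the flow. By Eq. (2), $v=hs+O(h^2)$. Hence, after $O(1/\varepsilon)$ impacts, there is one with

$$v\le h/25,\qquad y\ge h/10 .\tag{18}$$

The map becomes singular as $v\to0$, so from here on we argue directly with the flow, up to the first impact of the first mass. Introduce

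$$P=uw+\dot u\dot w/\omega,\qquad Q=\dot uw-u\dot w/\omega .$$

Between impacts,

$$\dot P=-(\omega-1)Q,\qquad \dot Q=(\omega-1)P,\qquad \omega-1\ge0.4\,h^2 .\tag{19}$$

An impact of the second mass replaces $(\dot u,\dot w)$ by $(-\dot w,-\dot u)$. Thus $P$ is continuous, and $Q$ jumps by at most $v(|x|+O(k))\le2hv$. By Eq. (2), at such an impact

$$4P=1-x^2+\frac{v^2-y^2}{\omega}=1-h^2+2v^2+O(h^3).\tag{20}$$

In particular, impacts require $P>1/5$. They are also at least 3 time units apart, because after each of them $q_2=\pm\cos t+O(h)$ in $C^2$.

Just after the impact (18), one has $Q=y/2+O(h^2)\ge h/25$. While $Q>0$, the quantity $P$ decreases. Equation (20) then gives $v\le h/20$ at later impacts, so each of them lowers $Q$ by at most $0.1h^2$. The flight preceding each of them raises $Q$ by at least $3\cdot\frac15\cdot0.4h^2=0.24h^2$.

Consequently, as long as $P\ge1/5$, the quantity $Q$ stays at least $h/25$ and grows at a mean rate of at least $ch^2$. Since $Q$ is bounded, $P$ falls below $1/5$ within a time $O(h^{-2})$.

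Consider the linear motion after the last impact preceding that moment. Let $A,B$ be the amplitudes of $u,w$. Then $P+iQ=ABe^{i\psi}$, where $\psi$ increases at the rate $\omega-1$ from an initial value $\psi_0\in[h/25,\pi/2)$. The complex amplitudes

$$\zeta_1=\dot u-\dot w/\omega+iq_1,\qquad \zeta_2=\dot u+\dot w/\omega+iq_2$$

satisfy $|\zeta_{1,2}|^2=A^2+B^2\mp2AB\cos\psi$. At the last impact $|\zeta_2|\ge1$. Therefore, for $|\psi-\pi|<\psi_0$,

$$|\zeta_1|^2>A^2+B^2+2AB\cos\psi_0\ge1 .$$

The second mass cannot hit again before this window ends, because $P$ remains below $1/5$. The window lasts at least $c/h$, and $\dot\zeta_1=i\zeta_1+O(k)$. In the absence of its walls, $\zeta_1$ would make a full turn and $|q_1|=|\operatorname{Im}\zeta_1|$ would exceed 1.

Thus the first mass hits a wall within a total time $O(1/\varepsilon)$. At that instant, conservation of energy gives $p_2^2+q_2^2\le\varepsilon$.

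### 5.5 Derivation of the critical coupling

It remains to locate the zero of $D$. Since $G$ is even in $Y$, Eqs. (14) and (15) give

$$H(Z_1)=\Big[G+\Big(\frac18-\frac1{24}\Big)h^2G_{YY}G_X^2\Big](X_0,0)+O(h^4).$$

The $h^2$ term in Eq. (15) vanishes to second order at critical points of $G$. The saddle values of $H$ and $G$ therefore differ by $O(h^4)$.

At $(x_0,0)$ one has $S_{yy}=4/M(\tau_0)$ and $S_x=\sqrt E(\cos\tau_0-\cos\omega\tau_0)$. Dropping the $O(h^4)$ terms and using Eq. (10), the condition $D=0$ becomes

$$E\left[\tau_0+\frac{\sin2\tau_0}{4}+\frac{\sin2\omega\tau_0}{4\omega}+\frac{(\cos\tau_0-\cos\omega\tau_0)^2}{3M(\tau_0)}\right]=E\tau_s+\frac{2\omega}{\omega\tan\tau_s+\tan\omega\tau_s}.\tag{21}$$

Here $\tau_0$ is the smallest positive root of the first of Eqs. (9), and $\tau_s$ is the larger root of $E_m(\tau)=E$, which belongs to the saddle. Let $\tilde k(E)$ be the solution of Eq. (21) with $\mu$ near $\mu_c$. Since $D'$ is bounded away from zero, the error in $\mu$ is $O(h^4)$. Hence $k_*=\tilde k+O(\varepsilon^3)$.

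For an explicit expansion we use Eqs. (13) and (14). The term of order $h$ is $\mu^2h/\pi$ at the initial point and $4\mu rsh/\pi=2\mu^2h/\pi$ at the saddle. Thus

$$\mu_*=\mu_c+\frac{\mu_c^2}{\pi r_c}\,h+O(h^2).$$

Substitution in Eq. (12) completes the proof of the main result.

**Theorem 2.** *There are $c_0,C>0$ such that the following holds for all sufficiently small $\varepsilon=E-1$.*

*(i) If $0\le k\le k_*-e^{-c_0/\sqrt\varepsilon}$, the impulsive motion is localized for all time, with $p_1^2+q_1^2\le C\varepsilon$.*

*(ii) If $k_*+e^{-c_0/\sqrt\varepsilon}\le k\le0.9\,\varepsilon$, the first mass hits a wall before the time $C/\varepsilon$. At that instant $p_2^2+q_2^2\le\varepsilon$.*

*(iii) Each of $k_*$, $k_{\rm cr}$ and $k_{\rm hit}$ equals*

$$\tilde k(E)+O(\varepsilon^3)=\frac{2\mu_c}{\pi+2\mu_c}\,\varepsilon+\frac{2\sqrt\pi\,\mu_c^2}{r_c(\pi+2\mu_c)^{5/2}}\,\varepsilon^{3/2}+O(\varepsilon^2),\tag{22}$$

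*where $\mu_c=\sqrt{2\sqrt3-3}$ and $r_c=(3/4)^{1/4}$.*

The two coefficients are approximately $0.3025$ and $0.0411$.

## 6. The limit of vanishing foundation – two-sided bounds

### 6.1 The lower bound

Put $\nu^2=(1+k)/E$, $\lambda=k/(1+k)$ and $p_1=\sqrt{1+k}\,\eta$. Then

$$p_2^2=E(1-\nu^2W),\qquad W=L-2\lambda q_1q_2+q_2^2,\qquad L=q_1^2+\eta^2 .$$

For small $\nu$ and $L<1$, we take the distance travelled by the second mass as the independent variable. The coordinate $q_2$ becomes a triangular wave of period 4 and zero mean. The pair $(q_1,\eta)$ is governed by the Hamiltonian

$$-\nu^{-1}\sqrt{1-\nu^2W}=\text{const}+\frac\nu2W+\frac{\nu^3}{8}W^2+O(\nu^5).$$

Because the forcing has zero mean, the linear system generated by $\nu W/2$ has a 4-periodic solution of size $O(\nu)$. Shifting the variables by this solution leaves the Hamiltonian $\nu L/2+\nu^3W^2/8+O(\nu^4)$. Its period map agrees, up to $O(\nu^4)$ in $C^\ell$, with the time-4 flow of the mean

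$$\frac\nu2L+\frac{\nu^3}{8}\Big(L^2+\frac23L+\frac43\lambda^2q_1^2\Big).$$

A linear canonical scaling by $1+O(\nu^2)$ makes the quadratic part a multiple of $L$. It changes the quartic part by $O(\nu^5)$.

The small twist theorem now applies, with $\gamma$ of order $\nu^3$ and $f,g=O(\nu)$, uniformly in $\lambda\in[0,1]$. For $\nu\le\nu_0$ there is an invariant curve in $1/16\le L\le1/4$, and it encloses the impulsive initial point. Within one period $L$ changes by $O(\nu)$, so $|q_1|<1$. The flight times are close to $2/\sqrt E$, which is less than $2\pi/(1+\omega)$. Hence

$$k_{\rm cr}(E)\ge\tfrac12\nu_0^2E\qquad\text{for }E\ge2/\nu_0^2 .\tag{23}$$

### 6.2 The upper bound

Fix $\rho=k/E$, use $\omega t$ as time, and let $E\to\infty$. The limiting system is

$$\ddot u=0,\qquad \ddot w+w=0,\qquad \dot u^2+\dot w^2+w^2=R^2=\frac1{4\rho},$$

with $u=w=0$ and $\dot u=\dot w=a_0=R/\sqrt2$ initially.

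We remove the walls of the first mass and show that $|q_1|$ exceeds 1 for some $\rho\le0.34$. After each impact we change all signs, so that the second mass always moves toward $+1$. Let $a_n$ be the value of $\dot w$ just before the $n$th impact. On the next flight $\dot u=a_n$, and $\dot w$ starts from $a_{n-1}$.

Call $\rho$ *regular* if $\dot w>0$ up to and including the fourth impact. This is an open condition. It holds for small $\rho$, since then $\dot u$ and $\dot w$ are of order $R$ and the flights last only $O(1/R)$.

We claim that $\rho=0.34$, for which $R^2=25/34$, is not regular. Suppose that it is. On a flight with $\dot u=a$, the distance covered by $q_2$ between the instants $w=0$ and $\dot w=b$ is

$$\varphi(a,b)=a\arccos\frac{b}{\sqrt{R^2-a^2}}+\sqrt{R^2-a^2-b^2}.$$

This function decreases in $b$, and $\varphi\le R\sqrt{1+\pi^2/4}<2$. Hence $w$ changes sign in each complete flight, and

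$$\varphi(a_0,a_1)=1,\qquad \varphi(a_n,a_{n-1})+\varphi(a_n,a_{n+1})=2\quad(n=1,2,3).\tag{24}$$

The first equation reads $a_1=a_0\cos\vartheta$, with $\vartheta+\sin\vartheta=\sqrt{68}/5$. It gives $0.8790<\vartheta<0.8792$ and $0.3867<a_1<0.3868$. For such $a_1$,

$$\varphi(a_1,a_0)+\varphi(a_1,0.150)>2.002,\qquad \varphi(a_1,a_0)+\varphi(a_1,0.157)<1.998 .$$

Therefore $0.150<a_2<0.157$. Bounding each angle and each square root separately, we get

$$\varphi(a_2,a_1)+\varphi(a_2,0.09)<0.157\,(1.096+1.465)+0.751+0.840<2 .$$

Therefore $a_3<0.09$. But then

$$\varphi(a_3,a_2)+\varphi(a_3,a_4)\le0.09\pi+2R<1.998,$$

which contradicts Eq. (24) and proves the claim.

Let $\rho_*\le0.34$ be the smallest non-regular value. For this value, the first zero of $\dot w$ occurs exactly at an impact. Indeed, a zero inside a flight is simple and would persist for slightly smaller $\rho$. This impact and all earlier ones are transversal, since $\dot u>0$. Let $w_*>0$ and $u_*=1-w_*$ be the coordinates there.

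If $u_*\le0$, then $q_1=2u_*-1\le-1$ and $\dot q_1>0$. Hence $q_1<-1$ just before the impact.

If $u_*>0$, we follow the motion after the impact without changing signs. Then $u$ stays equal to $u_*$, while $w$ decreases with amplitude $R>w_*$. As $w$ passes $-w_*$, the coordinate $q_1=u_*-w$ rises above 1. At that moment $q_2=2u_*-1$ is still strictly between the walls.

In both cases $|q_1|>1$ after finitely many transversal impacts. This persists for large finite $E$ with $k=\rho_*E$. With its walls restored, the first mass must therefore hit one. Together with Eq. (23), this proves the following.

**Theorem 3.** *There is $c>0$ such that, for all sufficiently large $E$,*

$$c\le\frac{k_{\rm cr}(E)}{E}\le\frac{k_{\rm hit}(E)}{E}\le0.34 .$$

The values $3/8$ and $0.3757$ thus overestimate the first loss of localization by at least 10%. This accounts for the early delocalization at high energies noticed in [6], and only a few impacts are needed to produce it.

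A localized time series was reported in [5] at $\rho=0.3625$, without details of how the impacts were computed. Theorem 3 concerns ideal impacts and the first loss of localization. It makes no claim about every larger coupling.

## 7. Critical coupling for finite foundation stiffness

At $k=0$, the impact map rotates the circles $x^2+y^2=\text{const}$ through the angle $\pi-2\tau$, where $\sin\tau=(E-x^2-y^2)^{-1/2}$. The twist is nonzero. As in [7], an invariant curve therefore confines the impulsive orbit for small $k$, uniformly on compact intervals of energies $E>1$.

Theorems 2 and 3 cover the two ends of the energy range. Together with Theorem 1, they give a single constant $c>0$ such that

$$c\,(E-1)\le k_{\rm cr}(E)\le k_f(E)\le E-1\qquad\text{for all }E>1 .\tag{25}$$

Equation (21) also remains meaningful away from grazing. It involves only elementary functions, and needs neither an inversion of the action-energy relation nor an optimization of the initial point.

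At $E=9$ it gives $\tilde k/E\approx0.297$. The simulations in [6] place the transition between $0.298$ and $0.299$, and the averaged estimate obtained there, $0.29908$, is slightly closer at this energy. As $E\to\infty$, Eq. (21) gives $\tilde k/E\approx0.334$, which is compatible with Theorem 3, whereas the averaged estimate is not. These two values of $\tilde k$ are extrapolations: the accuracy of Eq. (21) has been proved only as $E\to1$.

## 8. Conclusions

The impact map of two coupled vibro-impact oscillators has an explicit generating Hamiltonian, in which the impulsive initial condition is represented without ambiguity. It yields the exact domain in which localized motion exists. The critical coupling is of order $E-1$ at all energies.

Near grazing, the transition from perpetual localization to almost complete energy transfer takes place within an exponentially thin window, located by Eqs. (21) and (22). The saddle responsible for it is an asymmetric localized mode. For vanishing foundation, the first loss of localization lies strictly below the averaged predictions.

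The exact value of $k_{\rm cr}$ at intermediate and high energies remains open. The map is far from the identity there, and the transition need not be confined to a thin window.
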